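\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Non uniqueness for every finite energy datum]{Non uniqueness for every finite energy datum of a 2D semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu=\Delta u+u(\e^{u^2}-1)$ in the plane and in bounded planar domains. For nonlinearities with this growth, non uniqueness was known when the datum is a singular stationary solution. We prove that every $H^1$ datum, zero included, has uncountably many solutions which are bounded in $H^1$ and smooth for positive time. Their energy jumps by exactly $2\pi$ at the initial time, and any smaller jump forces uniqueness. The construction extends to all Orlicz data with $\e^{\alpha u_0^2}-1\in L^1$ for some $\alpha>1$. For each such datum, uniqueness holds among the solutions with $\e^{\beta u^2}-1\in L^\infty_tL^1_x$ if and only if $\beta>1$.
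\end{abstract}

\maketitle

\section{Introduction}

We are interested in the uniqueness of solutions to
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+f(u)&\mbox{in }(0,T)\times\Omega,\\
u=0&\mbox{on }(0,T)\times\partial\Omega,\\
u(0)=u_0.
\end{array}
\right.
\end{equation}
For $f(u)=|u|^{p-1}u$ in dimension $d$ and $u_0\in L^q$, the answer depends on the position of $q$ with respect to $q_c=d(p-1)/2$.

\medskip
{\sc The subcritical case $q>q_c$.} The solutions of Weissler \cite{W} are unique in $\mathcal C([0,T];L^q)$ when $q\ge p$, by a theorem of Brezis and Cazenave \cite{BC}.

\medskip
{\sc The critical case $q=q_c$.} The same is true if $q>p$. If $q=p=d/(d-2)$, Ni and Sacks \cite{NS} obtained two solutions from a singular stationary datum, and Matos and Terraneo \cite{MT} extended non uniqueness to arbitrary data. At the other endpoint $q_c=1$, Torebek \cite{Tor} recently proved non uniqueness for every bounded datum in a bounded domain.

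\medskip
{\sc The supercritical case $q<q_c$.} For $p$ between the Fujita and the Sobolev exponents, Haraux and Weissler \cite{HW} found a positive self-similar solution with datum zero.

\medskip
From now on $\Omega$ is $\R^2$ or a smooth bounded domain of $\R^2$, and
$$
f(u)=u(\e^{u^2}-1),\qquad F(u)=\tfrac12(\e^{u^2}-1-u^2).
$$
This growth is critical for the Moser--Trudinger inequality, and there is no scaling invariance. Ibrahim, Jrad, Majdoub and Saanouni \cite{IJMS} proved existence and uniqueness in $\mathcal C([0,T];H^1(\R^2))$. Their second main theorem states that, on the unit disc, infinitely many data in the Orlicz space $\cL=\exp L^2$ have at least two solutions. The data they propose are singular stationary solutions, as in \cite{NS}.

That scheme was later carried out by Ioku, Ruf and Terraneo \cite{IRT2} for a model nonlinearity on a particular disc, and by Fujishima, Ioku, Ruf and Terraneo \cite{FIRT} for a wide class of nonlinearities, on a disc depending on the nonlinearity. Ibrahim, Kikuchi, Nakanishi and Wei \cite{IKNW} treated $\R^2$ after adding a suitable mass term to $f$, and asked whether non uniqueness holds without it \cite[Remark 1]{IKNW}. Each of these results concerns a special unbounded datum and gives two solutions, one of which stays singular. For existence and non existence with singular data, see \cite{RT,IRT1,FI}.

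The aim of this paper is to show that non uniqueness requires no singularity of the datum. It occurs for every $H^1$ datum, in every domain as above, among solutions that are bounded in $H^1$ and smooth for $t>0$. In particular, the question of \cite{IKNW} has a positive answer. We also find the exact threshold at which uniqueness is lost.

Our solutions release a quantum of energy from one point at time zero. For the harmonic map flow this mechanism, called reverse bubbling, was discovered by Bertsch, Dal Passo and van der Hout \cite{BDH} and by Topping \cite{Top}. Rupflin \cite{Ru} proved uniqueness for that flow when the upward jumps of the energy are small.

The results are stated in Section 2. Section 3 contains the local theory and two inequalities on which the construction rests. Section 4 deals with $H^1$ data, and the construction is carried out in Section 5.

We write $\|\cdot\|_q$ for the $L^q$ norm, $B_r(x)$ for a disc, $B_r=B_r(0)$, and $A\lesssim B$ for $A\le CB$. The heat kernel of $\R^2$ is $K_t$, and $\e^{t\Delta}$ is the Dirichlet heat semigroup. Functions of $H^1_0(\Omega)$ are extended by zero.

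\section{Main results}

Set
$$
I_\alpha(\varphi)=\int(\e^{\alpha\varphi^2}-1)\,dx,\qquad J(\varphi)=\frac12\|\nabla\varphi\|_2^2-\int F(\varphi)\,dx.
$$
The Orlicz space $\cL$ consists of the functions with $I_\alpha(\varphi)<\infty$ for some $\alpha>0$. Its norm is $\inf\{\lambda>0:I_1(\varphi/\lambda)\le1\}$. A \emph{solution} of \eqref{eq} is a function $u\in\mathcal C([0,T];L^2)$, bounded in $\cL$, such that $f(u)\in L^1((0,T)\times\Omega)$ and
$$
u(t)=\e^{t\Delta}u_0+\int_0^t\e^{(t-s)\Delta}f(u(s))\,ds.
$$
It is \emph{classical} if it is bounded on $[s,T]\times\Omega$ for every $s>0$. It is then smooth on $(0,T]\times\overline\Omega$ and belongs to $\mathcal C((0,T];H^1_0)$.

If $I_\alpha(u_0)<\infty$ for some $\alpha>1$, there is a unique local solution $v$ along which $I_\beta$ is bounded for some $\beta>1$ (Proposition \ref{local}). We call it the \emph{regular solution}. For $u_0\in H^1_0$ it is the solution in $\mathcal C([0,T];H^1_0)$ considered in \cite{IJMS}.

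\begin{thm}\label{MainH1}
Let $u_0\in H^1_0(\Omega)$.
\begin{enumerate}
\item[1)] For some $T>0$, problem \eqref{eq} has uncountably many classical solutions $u\in L^\infty(0,T;H^1_0)$ with $\partial_tu\in L^2((0,T)\times\Omega)$ and
\begin{equation}\label{jump}
\lim_{t\to0}\|\nabla(u(t)-u_0)\|_2^2=4\pi,\qquad\lim_{t\to0}J(u(t))=J(u_0)+2\pi.
\end{equation}
No two of them agree near $t=0$. If $u_0\ge0$, they are positive for $t>0$.
\item[2)] A classical solution such that
$$
\liminf_{t\to0}\|\nabla(u(t)-u_0)\|_2^2<4\pi\qquad\mbox{or}\qquad\lim_{t\to0}J(u(t))<J(u_0)+2\pi
$$
is the regular solution.
\end{enumerate}
\end{thm}

Thus strong continuity at the single time $t=0$ cannot be replaced by weak continuity in the uniqueness theorem of \cite{IJMS}, whatever the datum. The first assertion follows from a more precise result, in which the datum need not have finite energy.

\begin{thm}\label{MainOrlicz}
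Assume that $I_\alpha(u_0)<\infty$ for some $\alpha>1$, and let $v$ be the regular solution. For almost every $x_0\in\Omega$ with $u_0(x_0)\neq0$, and for every $x_0\in\Omega$ if $u_0=0$, there are $T>0$ and a classical solution $u=v+w$ of \eqref{eq} with the following properties.
\begin{enumerate}
\item[1)] $w\in L^\infty(0,T;H^1_0)$ and $\partial_tw\in L^2((0,T)\times\Omega)$. Moreover $w\ge0$ if $u_0(x_0)\ge0$, and $w\le0$ otherwise.
\item[2)] For every $r>0$,
$$
\lim_{t\to0}\int_{B_r(x_0)}|\nabla w(t)|^2dx=\lim_{t\to0}\|\nabla w(t)\|_2^2=4\pi.
$$
\item[3)] $\e^{u^2}-1\in\mathcal C([0,T];L^1)$.
\end{enumerate}
In particular, uniqueness holds in the class $\sup_tI_\beta(u(t))<\infty$ if and only if $\beta>1$.
\end{thm}

To prove this, we add a concentrated Moser function to $v$ at a small time $t_0$. We adjust its amplitude so that the energy of $w$ stays near $2\pi$, and then let $t_0\to0$. Two things could go wrong: the kinetic and potential energies could grow together, or the bubble could shrink to a point. The first is excluded by Lemma \ref{potential}, and the second by Proposition \ref{noconc}.

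A classical solution belongs to $H^1_0$ at each positive time, so Theorem \ref{MainH1} makes it branch at any such time. This removes the condition on $\alpha$, if one gives up boundedness near the branching time.

\begin{cor}
Every $u_0\in\cL$ for which \eqref{eq} has a classical solution has uncountably many solutions on a common time interval.
\end{cor}

\begin{rem}
For $\alpha=1$, a nonnegative datum may have no nonnegative classical solution. In $\R^2$, let $u_0=M_j=2^j$ on disjoint discs of area $\pi r_j^2=\e^{-M_j^2}/M_j$, and $u_0=0$ elsewhere. Then $I_1(u_0)<\infty$. If $u$ were such a solution, $y(s)=\e^{(t-s)\Delta}u(s)(x)$ would satisfy $y'\ge f(y)$ by Jensen's inequality, whence $t\le\int_{y(0)}^\infty dy/f(y)$. At the centre of the $j$-th disc and for $t=r_j^2/(8\log M_j)$, we have $y(0)\ge M_j-1/M_j$. This gives $t\lesssim M_j^{-2}\e^{-M_j^2}$, which is false for large $j$.
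\end{rem}

\section{Background material}

We use the Moser--Trudinger inequality in two forms \cite{AT,Mo}. If $\varphi\in H^1(\R^2)$ and $\|\nabla\varphi\|_2^2\le d$, then
\begin{equation}\label{MT}
I_\gamma(\varphi)\le C_{\gamma,d}\|\varphi\|_2^2\qquad\mbox{for }\gamma d<4\pi.
\end{equation}
If in addition $\varphi\in H^1_0(B)$ for a disc $B$, then
\begin{equation}\label{Moser}
\int_B\e^{4\pi\varphi^2/d}dx\le C|B|.
\end{equation}
Sums are handled by the elementary inequality
\begin{equation}\label{sum}
\e^{\beta_1(a+b)^2}-1\le(\e^{\beta a^2}-1)+(\e^{\gamma b^2}-1),\qquad\beta_1^{-1/2}=\beta^{-1/2}+\gamma^{-1/2}.
\end{equation}

\begin{lem}\label{MTloc}
Let $0\le\varphi\in H^1(\R^2)$ and $\|\varphi\|_{H^1}\le A$.
\begin{enumerate}
\item[a)] Let $k\ge0$, $r>0$ and $\gamma d<4\pi$. If $\int_{B_r(x)}|\nabla(\varphi-k)_+|^2\le d$ for all $x$, then $I_\gamma(\varphi)\le C(A,k,r,d,\gamma)$.
\item[b)] Let $B$ be a disc of radius at most $1$ with $\int_{\R^2\setminus B}|\nabla\varphi|^2\le d$. Let $\varphi^*$ be the extension of $\varphi|_{\R^2\setminus B}$ by inversion in $\partial B$. Then $\|\nabla\varphi^*\|_2^2\le2d$, and $I_\gamma(\varphi^*)\le C(A,d,\gamma)$ for $\gamma d<2\pi$.
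\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{MTloc}]
a) We are free to increase $k$. If $\chi$ is a cut-off supported in $B_r(x)$ and equal to $1$ on $B_{r/2}(x)$, then $\|\nabla(\chi(\varphi-k)_+)\|_2\le\sqrt d+C\|\varphi\|_4^2/(rk)$. Take $k$ large, apply \eqref{MT}, and sum over a covering with bounded overlap. This bounds $I_{\gamma'}((\varphi-k)_+)$ for some $\gamma'>\gamma$. We conclude by \eqref{sum}, since $\min(\varphi,k)$ is bounded in $L^2\cap L^\infty$.

b) The Dirichlet integral is conformally invariant. Poincar\'e's inequality on the concentric disc of radius $2$ bounds $\|\varphi^*\|_2$, and \eqref{MT} applies.
\end{proof}

By a), $I_\gamma$ is finite on $H^1$ for every $\gamma$. The next result is a variant of the known local theory \cite{BC,IRT1,FI}. We prove it in the form that we need.

\begin{prop}\label{local}
Let $1<\beta<\alpha$ and $A>0$.
\begin{enumerate}
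\item[a)] There is $T=T(\alpha,\beta,A)>0$ such that, if $I_\alpha(u_0)\le A$, then \eqref{eq} has a classical solution $v$ with $I_\beta(v(t))\le A$ and $\e^{\beta v^2}\le1+A/t$. It is nonnegative if $u_0$ is.
\item[b)] Two solutions with the same datum, along which $I_\beta$ is bounded, coincide.
\item[c)] A classical solution with $\liminf_{t\to0}I_\alpha(u(t))<\infty$ is the regular solution.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{local}]
a) Let $z=\e^{t\Delta}|u_0|$. Jensen's inequality gives $I_\alpha(z(t))\le A$ and $\e^{\alpha z^2}\le1+A/t$. Put $k(t)=\exp\int_0^t(1+A/s)^{1/\beta}ds$, and take $T$ with $\beta k(T)^2\le\alpha$. Then $f(kz)\le k'z$, so the Duhamel map preserves the set $\{|v|\le kz\}$. On this set $|f'(v)|\lesssim t^{\mu-1}$ for some $\mu>0$. Hence the map is a contraction in $\mathcal C([0,T];L^2)$ for small $T$. It preserves nonnegativity if $u_0\ge0$.

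b) Let $1<p<\min(\beta,2)$. For two such solutions, $f'(u)$ and $f'(v)$ are bounded in $L^p$, and $u-v$ is bounded in $L^{p'}$. Therefore $\|(u-v)(t)\|_{p'}\lesssim\int_0^t(t-s)^{-1/p}\|(u-v)(s)\|_{p'}ds$, and $u=v$.

c) Apply a) and b) from times $t_j\to0$ at which $I_\alpha(u(t_j))$ is bounded. This bounds $I_\beta(u(t))$ for small $t$.
\end{proof}

The following lemma controls the potential energy of a nonnegative supersolution by its dissipation. The point is the small constant in front of the gradient.

\begin{lem}\label{potential}
Let $U\in\mathcal C([t-\tau,t];H^1(\R^2))$ be bounded and nonnegative, with
$$
\partial_tU-\Delta U\ge f(U)-h,\qquad\mathcal D:=\int_{t-\tau}^t\big(\|\partial_tU\|_2^2+\|h\|_2^2\big)ds<\infty.
$$
Then, for every $\eps>0$ and every function $\psi\ge0$,
$$
\int F(U(t))\le\eps\|\nabla U(t)\|_2^2+C_\eps\mathcal D+2\int F(\psi)+\frac1\tau\|U(t)-\psi\|_2^2,
$$
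where $C_\eps$ depends only on $\eps$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{potential}]
In this proof $\e^{s\Delta}$ is the semigroup of $\R^2$. Let $\varphi=U(t)$. For $s>0$ define $k_s>0$ by $f'(k_s)=1/s$, and put
$$
f_s(y)=f(\min(y,k_s)),\qquad d_s=f_s-f_{2s}\ge0.
$$
The function $f_s$ is $1/s$-Lipschitz on $[0,\infty)$.

{\sf Step 1: reduction to a square function.} The quotient $ff''/f'^2$ is positive on $(0,\infty)$, with limits $2/3$ and $1$ at the ends. So it lies between two positive constants, and in particular $f(k_{2s})\le(1-c)f(k_s)$. For $y>k_\tau$ it follows that
$$
\int_0^\tau d_s(y)^2ds\gtrsim\int_{1/f'(y)}^\tau f(k_s)^2ds=\int_{k_\tau}^y\frac{f^2f''}{f'^2}\,dk\gtrsim F(y)-F(k_\tau).
$$
Since $f^2\le2Ff'$, the function $F(\min(y,k_\tau))^{1/2}$ is $(2\tau)^{-1/2}$-Lipschitz. Hence
\begin{equation}\label{p1}
\int F(\varphi)\le C\int_0^\tau\|d_s(\varphi)\|_2^2\,ds+2\int F(\psi)+\frac1\tau\|\varphi-\psi\|_2^2.
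\end{equation}

{\sf Step 2: use of the equation.} Let $z_s$ and $m_s$ be the averages over $[t-s,t]$ of $U-\varphi$ and of $2|\partial_tU|+|h|$. Then $|z_s|\le sm_s$, and $\int_0^\tau\|m_s\|_2^2ds\lesssim\mathcal D$ by Hardy's inequality. We average the differential inequality and use $f(U)\ge f_s(\varphi)-|U-\varphi|/s$. This gives
$$
0\le f_s(\varphi)\le-\Delta\varphi-\Delta z_s+m_s.
$$
Apply $\e^{Rs\Delta}$, where $R=2^L$ and $L\ge1$ is an integer. We have $\|\Delta\e^{Rs\Delta}z_s\|_2\le\|m_s\|_2$ and $\int_0^\infty\|\Delta\e^{Rs\Delta}\varphi\|_2^2ds=\|\nabla\varphi\|_2^2/(2R)$. Thus
\begin{equation}\label{p2}
R\int_0^\tau\|\e^{Rs\Delta}f_s(\varphi)\|_2^2\,ds\le\|\nabla\varphi\|_2^2+CR\mathcal D.
\end{equation}

{\sf Step 3: gain of a factor $L$.} In dimension two, for $g\ge0$, the quantity
$$
N_s(g):=s\|\e^{s\Delta}g\|_2^2=\frac1{8\pi}\iint\e^{-|x-y|^2/8s}g(x)g(y)\,dx\,dy
$$
is nondecreasing in $s$ and superadditive in $g$. Let $\theta=L^{-1/2}$. Since $f_s\ge\sum_{i=0}^{L-1}d_{2^is}$,
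$$
N_{Rs}(f_s(\varphi))\ge\sum_{i=0}^{L-1}N_{\theta2^is}(d_{2^is}(\varphi)).
$$
Integrating against $ds/s$, we see that the left side of \eqref{p2} is at least $L\theta\int_0^\tau\|\e^{\theta s\Delta}d_s(\varphi)\|_2^2ds$. Finally, $\|g\|_2^2\le\|\e^{\theta s\Delta}g\|_2^2+2\theta s\|\nabla g\|_2^2$, and $\int_0^\infty s\,d_s'(y)^2ds=3/8$ for $y>0$. Therefore
$$
\int_0^\tau\|d_s(\varphi)\|_2^2\,ds\le2L^{-1/2}\|\nabla\varphi\|_2^2+C_L\mathcal D.
$$
We take $L$ large and insert this in \eqref{p1}.
\end{proof}

Denote by $\overline W(s)$ the mean of $W$ over $\partial B_s(x)$. Suzuki's mean value inequality \cite{Su} says that if $W$ is $\mathcal C^2$ on $\overline{B_s(x)}$ and $-\Delta W\le\e^W$, then
\begin{equation}\label{Suzuki}
\int_{B_s(x)}\e^W\ge8\pi\Big(1-\e^{(\overline W(s)-W(x))/2}\Big).
\end{equation}
We use it in the manner of Shafrir's $\sup+\inf$ inequality for the Liouville equation \cite{Sh}. For the related analysis of stationary Moser--Trudinger bubbles, see \cite{DT}.

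\begin{lem}\label{supinf}
There are absolute constants $M_0,C_0\ge1$ with the following property. Let $u\ge0$ be smooth on $\overline{B_r(x)}$, where $r\le1$, and set
$$
M=u(x),\qquad\rho=M\e^{-M^2/2},\qquad H=\|\Delta u+f(u)\|_{L^2(B_r(x))}.
$$
Assume that $M\ge M_0$, $\rho\le r$, $u\le M$ on $B_\rho(x)$, and $H\le M^{-4}\e^{M^2/2}$. Then
\begin{gather}
\int_{B_\rho(x)}f(u)\ge\frac{4\pi}M\Big(1-\frac{C_0}{M^2}\Big),\label{mass}\\
\overline u(s)\le\frac{C_0-2\log(Ms)}M+C_0sH\qquad\mbox{for }0<s\le r.\label{mean}
\end{gather}
\end{lem}

\begin{proof}[Proof of Lemma \ref{supinf}]
Take $x=0$. Put $h=\Delta u+f(u)$, $m(s)=\int_{B_s}f(u)$ and $q(s)=M(M-\overline u(s))$. Note that $\rho MH\le M^{-2}$. The divergence theorem gives
\begin{equation}\label{s1}
sq'(s)\ge\frac M{2\pi}m(s)-MsH.
\end{equation}

The function $\Phi(y)=y^2+\log(2+2y^2)$ is convex and satisfies $\Phi'f\le\e^\Phi$ on $[0,\infty)$. Hence $-\Delta\Phi(u)\le\e^{\Phi(u)}-\Phi'(u)h$. Solve $-\Delta\phi=\Phi'(u)h$ in $B_\rho$ with zero boundary values. Then $\|\phi\|_\infty\lesssim\rho MH\le M^{-2}$, and $W=\Phi(u)+\phi+\|\phi\|_\infty$ satisfies $-\Delta W\le\e^W$. For $0\le y\le M$ we have
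$$
\Phi(M)-\Phi(y)\ge M(M-y),\qquad\e^{\Phi(y)}\le2(M+M^{-1})f(y)+CM^2.
$$
So \eqref{Suzuki} yields
\begin{equation}\label{s2}
m(s)\ge\frac{4\pi}M\Big(1-\e^{-q(s)/2}-\frac C{M^2}\Big),\qquad0<s\le\rho.
\end{equation}

Let $\lambda=\rho/M^2$. If $q\le1$ on $(0,\lambda]$, Jensen's inequality gives $m(s)\ge\pi s^2f(M-1/M)\gtrsim s^2/(M\lambda^2)$ there, and then $q(\lambda)\gtrsim1$ by \eqref{s1}. So in all cases $q(s_0)\ge c$ for some $s_0\le\lambda$, with an absolute $c>0$.

By \eqref{s1} and \eqref{s2}, the function $z=\e^{q/2}$ satisfies $sz'\ge(1-\eps)z-1$ on $(0,\rho]$, with $\eps=C/M^2$. Thus $s^{\eps-1}\big(z-\frac1{1-\eps}\big)$ is nondecreasing. For large $M$ we obtain $z(s)\gtrsim(s/\lambda)^{1-\eps}\gtrsim s/\lambda$ on $[\lambda,\rho]$. The bound $z\gtrsim s/\lambda$ also holds on $(0,\lambda]$, where $z\ge1$. In particular $z(\rho)\gtrsim M^2$, and \eqref{s2} gives \eqref{mass}.

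For $s\ge\rho$ we now have $sq'\ge2-C/M^2-MsH$, while $\log(s/\rho)\le M^2$. Hence
$$
q(s)\ge2\log(s/\lambda)-C-MsH,\qquad0<s\le r.
$$
This is \eqref{mean}, because $2\log(s/\lambda)=M^2+2\log(Ms)$.
\end{proof}

\section{The energy space: proof of Theorem \ref{MainH1}}

Let $u_0\in H^1_0(\Omega)$. Then $I_\alpha(u_0)<\infty$ for all $\alpha$, so $f(v)$ is bounded in $L^2$ for small $t$. By linear theory, $v\in\mathcal C([0,T];H^1_0)$ and $\partial_tv\in L^2((0,T)\times\Omega)$.

\subsection{Non uniqueness}
We apply Theorem \ref{MainOrlicz}, whose proof does not use the present section. There are uncountably many admissible points $x_0$, so uncountably many of the corresponding solutions exist on a common interval. They differ near $t=0$, since they concentrate at different points.

As $t\to0$, we have $v(t)\to u_0$ strongly and $w(t)\rightharpoonup0$ weakly in $H^1$. Moreover $\|\nabla w(t)\|_2^2\to4\pi$ and $\int F(u(t))\to\int F(u_0)$. This gives \eqref{jump}. If $u_0\ge0$, then $v,w\ge0$, and $u>0$ by the strong maximum principle.

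\subsection{Uniqueness below the threshold}
Suppose that $\liminf_{t\to0}\|\nabla(u(t)-u_0)\|_2^2<4\pi$. By \eqref{MT} and \eqref{sum}, $\liminf_{t\to0}I_\alpha(u(t))<\infty$ for some $\alpha>1$. So $u=v$ by Proposition \ref{local} c).

Suppose next that $J_0:=\lim_{t\to0}J(u(t))<J(u_0)+2\pi$. The limit exists because $\frac d{dt}J(u)=-\|\partial_tu\|_2^2$ for $t>0$. The same identity shows that $\partial_tu\in L^2((0,T)\times\Omega)$. Hence $\|u(t)-u_0\|_2^2\lesssim t$, and $t\|\partial_tu(t)\|_2^2\to0$ along a sequence $t_j\to0$. Testing the equation with $u-u_0$ at these times, we get
$$
\int(u-u_0)f(u)\le\frac32\|\nabla u\|_2^2+C\le3\int F(u)+C\le\frac34\int uf(u)+C.
$$
Since $u_0f(u)\le\frac18uf(u)+u_0f(8u_0)$, the integrals $\int uf(u)$ are bounded along the sequence. So $u(t_j)\rightharpoonup u_0$ in $H^1$. The inequality $F(y)\le yf(y)/(2y^2)$ and the convergence in $L^2$ imply $\int F(u(t_j))\to\int F(u_0)$. Therefore
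$$
\|\nabla(u(t_j)-u_0)\|_2^2\longrightarrow2(J_0-J(u_0))<4\pi,
$$
and the first case applies.\qed

\section{Reverse bubbling in Orlicz space: proof of Theorem \ref{MainOrlicz}}

Fix $\beta\in(1,\alpha)$, so that $v$ satisfies the bounds of Proposition \ref{local} a).

\subsection{Choice of the point}

\begin{lem}\label{point}
For small $t$ we have $\|\partial_tv(t)\|_\infty\lesssim t^{-1}\log(1/t)$. For almost every $x_0\in\Omega$, in the region $|x-x_0|\le5\sqrt t$,
$$
v\to u_0(x_0)\quad\mbox{and}\quad t|\partial_tv|+\sqrt t\,|\nabla v|=O(1)\qquad\mbox{as }t\to0.
$$
Moreover, $\omega(t):=\sup_{|x-x_0|\le5\sqrt t}t|\partial_tv(t,x)|$ is square integrable near $0$ with respect to $dt/t$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{point}]
Write $v=z+N$ with $z=\e^{t\Delta}u_0$. We have $|z|+|v|\lesssim\log(1/t)$ and $|f(v)|+|f'(v)|\lesssim t^{\mu-1}$ for some $\mu>0$. So $|N|\lesssim t^\mu$. On parabolic cylinders of size comparable to $\sqrt t$, the rescaled H\"older norm of $v$ is then $O(\log(1/t))$, and that of $tf(v)$ is $O(t^\mu\log(1/t))$. Schauder estimates give
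$$
t|\partial_tN|+\sqrt t\,|\nabla N|\lesssim t^\mu\log(1/t),\qquad t|\partial_tz|\lesssim\log(1/t).
$$
It remains to prove the local assertions for $z$. At a Lebesgue point $x_0$ of $u_0$, $z$ tends to $u_0(x_0)$ in every parabolic region with vertex $(0,x_0)$, and interior estimates bound its derivatives. Since $\partial_tz$ is caloric,
$$
\sup_{|x-x_0|\le5\sqrt t}t^2|\partial_tz(t,x)|^2\lesssim\int_{t/2}^t\int_{B_{6\sqrt t}(x_0)}|\partial_tz|^2.
$$
Integrate over $x_0$ in a compact subset of $\Omega$, and against $dt/t$ near $0$. The result is at most $C\int_0^\infty s\|\partial_tz(s)\|_2^2ds\lesssim\|u_0\|_2^2$.
\end{proof}

We take such a point with $u_0(x_0)\ne0$, or any point if $u_0=0$, in which case $v=0$. After a translation and a change of sign, $x_0=0$ and $b:=u_0(0)\ge0$. For small $T$ we have $\overline{B_{6\sqrt T}}\subset\Omega\cap B_1$ and
$$
b/2\le v\le C\qquad\mbox{in }P:=\{(t,x):0<t\le T,\ |x|\le5\sqrt t\}.
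$$

\subsection{The relative energy}
We consider bounded solutions $u=v+w$ with $w\ge0$, starting at a time $t_0\in(0,T)$. Then $\partial_tw-\Delta w=g$. Here and below
$$
g=f(v+w)-f(v),\qquad G=F(v+w)-F(v)-f(v)w,\qquad V=f'(|v|+w),
$$
so that $0\le g\le Vw$ and $0\le G\le Vw^2$. Put
$$
E(t)=\int\Big(\frac12|\nabla w|^2-G\Big),\qquad D(t)=\int_{t_0}^t\|\partial_tw\|_2^2\,ds,\qquad\Theta=(g-f'(v)w)\,\partial_tv.
$$
For every Lipschitz function $\chi:\R^2\to[0,1]$,
\begin{equation}\label{energy}
\frac d{dt}\int\chi\Big(\frac12|\nabla w|^2-G\Big)=-\int\chi|\partial_tw|^2-\int\partial_tw\,\nabla w\cdot\nabla\chi-\int\chi\Theta.
\end{equation}

Fix $1<p<\beta_1<\beta$ with $p\le2$, and let $\gamma$ be as in \eqref{sum}. Set
$$
\sigma=\min(1/100,1/\gamma),\qquad\eta=\sigma/100.
$$
We shall choose a small $\delta>0$, and then a small $T$. Constants do not depend on $t_0$, and until the end of Subsection \ref{shoot} they do not depend on $\delta$ or $T$ either. The symbol $o(1)$ stands for a quantity bounded by a function of the current time $t$ that tends to $0$ with $t$. This function may depend on $\delta$, but not on $t_0\le t$ or on the particular solution.

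Consider the conditions
\begin{equation}\label{B}
\|\nabla w(t)\|_2^2\le5\pi,\qquad\int_{|x|>2\sqrt t}|\nabla w(t)|^2\le\sigma,\qquad\|w(t)\|_2^2\le t.
\end{equation}
Assume that they hold. Then $V$ is bounded in $L^p(|x|>2\sqrt t)$, by Lemma \ref{MTloc} b) and \eqref{sum}. Also $\|w\|_q\lesssim t^{1/q}$ for $2\le q<\infty$, by the Gagliardo--Nirenberg inequality. Hence
\begin{equation}\label{ext}
\int_{|x|>2\sqrt t}V(w+w^2)\lesssim t^{1/p'}.
\end{equation}
In $B_{2\sqrt t}$ the function $v$ is bounded. So \eqref{MT} and H\"older's inequality give, for each fixed $d<4\pi$,
\begin{equation}\label{sub}
\|\nabla w(t)\|_2^2\le d\quad\Longrightarrow\quad I_{\alpha_d}(|v|+w)\le C_d\quad\mbox{and}\quad\int G=o(1),
\end{equation}
for some $\alpha_d>1$. Finally, let $\xi$ be a rescaled smooth cut-off, equal to $1$ on $B_{2\sqrt t}$ and supported in $B_{3\sqrt t}$. Testing the equation for $w$ with $\xi$, we find
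\begin{equation}\label{int}
\int_{B_{2\sqrt t}}g\lesssim\sqrt t\,\|\partial_tw\|_2+\frac{\|w\|_2}{\sqrt t}.
\end{equation}

We take $w(t_0)=a\varphi$, where $a>0$ and $\varphi$ is the Moser function
$$
\varphi(x)=\Big(\frac{t_0}{2\pi}\Big)^{1/2}\min\Big\{\frac1{t_0},\,\log_+\frac{\sqrt{t_0}}{|x|}\Big\},\qquad\|\nabla\varphi\|_2=1,\quad\|\varphi\|_2\lesssim t_0.
$$
The solution remains bounded on compact subintervals of a maximal interval $[t_0,T_a)$, and $w\ge0$ by comparison. It depends continuously on $a$ in $H^1_0\cap L^\infty$.

By \eqref{sub}, $E(t_0)=a^2/2+o(1)$ for $a^2\le4\pi-\delta$. On the other hand $G\ge F(w)$ in $P$, and $\varphi^2=1/(2\pi t_0)$ on a disc of area $\pi t_0\e^{-2/t_0}$. So for each fixed $a^2>4\pi$ we have $E(t_0)\to-\infty$ as $t_0\to0$. Let $a_-=\sqrt{4\pi-5\delta}$, and let $a_+$ be the first $a>\sqrt{4\pi-\delta}$ for which $E(t_0)=2\pi-5\delta/2$. Then $a_+^2\le4\pi+o(1)$. For small $T$ and all $a\in[a_-,a_+]$ we thus have
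\begin{equation}\label{init}
2\pi-3\delta<E(t_0)\le2\pi+o(1),\qquad\int G(t_0)\le4\delta,
\end{equation}
and \eqref{B} holds at $t_0$ with strict inequalities.

\begin{lem}\label{trap}
Let $\delta$, and then $T$, be small enough. Let $a\in[a_-,a_+]$, and assume that $E>2\pi-3\delta$ on $[t_0,t_1]$, where $t_1\le T$ and $t_1<T_a$. Then for $t_0\le s\le t\le t_1$ we have \eqref{B},
\begin{equation}\label{t1}
D(t)\le4\delta,\qquad\int_{t_0}^t\|\Theta\|_1=o(1),\qquad\big|\,\|\nabla w(t)\|_2^2-4\pi\big|\le\eta,
\end{equation}
and, for every Lipschitz function $\chi:\R^2\to[0,1]$,
\begin{equation}\label{t2}
\Big|\int\chi|\nabla w(t)|^2-\int\chi|\nabla w(s)|^2\Big|\le\eta\big(1+\sqrt{t-s}\,\|\nabla\chi\|_\infty\big).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{trap}]
By continuity, we may assume \eqref{B} on $[t_0,t]$, provided that we recover it at time $t$ with strict inequalities.

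{\sf Step 1: the dissipation.} We have $|\Theta|\le|\partial_tv|Vw$ everywhere, and $|\Theta|\le|\partial_tv|g$ in $P$. By Lemma \ref{point}, \eqref{ext} and \eqref{int},
$$
\|\Theta(s)\|_1\lesssim s^{-1/p}\log\frac1s+\frac{\omega(s)}{\sqrt s}\Big(\|\partial_tw(s)\|_2+\frac{\|w(s)\|_2}s\Big).
$$
Hardy's inequality gives $\int_{t_0}^t\|w\|_2^2s^{-2}ds\lesssim t_0+D(t)$. Hence $\int_{t_0}^t\|\Theta\|_1\le o(1)(1+D(t))$. Now \eqref{energy} with $\chi=1$ and \eqref{init} give $D\le3\delta+o(1)(1+D)$. This proves the first two assertions of \eqref{t1}. It also gives
$$
\|w(t)\|_2^2\le\big(Ct_0+\sqrt{tD(t)}\big)^2\le5\delta t.
$$

{\sf Step 2: the potential energy.} Let $0<\kappa\le1/2$ and $\tau=\min(\kappa t,t-t_0)$. Consider $U=\xi u$ on $[t-\tau,t]$, with $\xi$ as above and frozen at time $t$. It is supported in $P$, so it is nonnegative and $\xi f(u)\ge f(U)$. Thus Lemma \ref{potential} applies with $h=2\nabla\xi\cdot\nabla u+u\Delta\xi$. By Lemma \ref{point} and \eqref{B},
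$$
\|\nabla U\|_2\lesssim1,\qquad\|\partial_tU\|_2^2+\|h\|_2^2\lesssim\|\partial_tw\|_2^2+1/t,\qquad\mathcal D\lesssim D(t)+\kappa.
$$
We have $G\le F(U)$ in $B_{2\sqrt t}$, and \eqref{ext} applies outside. If $\tau=\kappa t$, the choice $\psi=\xi v(t)$ gives
\begin{equation}\label{G}
\int G(t)\le C\eps+C_\eps(D(t)+\kappa)+\frac{\|w(t)\|_2^2}{\kappa t}+o(1).
\end{equation}
If $\tau=t-t_0$, we choose $\psi=U(t_0)$. Then $\|U(t)-\psi\|_2^2\le\tau\mathcal D$ and $\int F(\psi)\le\int G(t_0)+Ct$. So \eqref{G} holds with $8\delta$ in place of its third term. Take $\kappa=\sqrt\delta$, and choose $\eps$, $\delta$ and $T$ small, in this order. Then $\int G$ is as small as we wish on $[t_0,t]$.

{\sf Step 3: conclusion.} We have $\|\nabla w\|_2^2=2E+2\int G$ and $2\pi-3\delta<E\le2\pi+o(1)$. This completes \eqref{t1}. By \eqref{energy}, the left side of \eqref{t2} is at most
$$
2\sup_{[t_0,t]}\int G+8\delta+o(1)+C\sqrt{\delta(t-s)}\,\|\nabla\chi\|_\infty,
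$$
which proves \eqref{t2}. Apply \eqref{t2} with $s=t_0$, $\chi=0$ on $B_{\sqrt t}$, $\chi=1$ outside $B_{2\sqrt t}$ and $\|\nabla\chi\|_\infty=1/\sqrt t$. Since $w(t_0)$ is supported in $B_{\sqrt{t_0}}$, we get $\int_{|x|>2\sqrt t}|\nabla w(t)|^2\le2\eta<\sigma$. So all the inequalities in \eqref{B} are strict.
\end{proof}

\subsection{Threshold solutions}\label{shoot}
The amplitude is selected by a connectedness argument, as is usual for threshold solutions; compare \cite{NST}.

\begin{lem}\label{threshold}
If $T$ is small, then for every $t_0\in(0,T)$ there is $a\in[a_-,a_+]$ such that $E\ge2\pi-2\delta$ on $[t_0,T]\cap[t_0,T_a)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{threshold}]
Call $t\in[t_0,T]\cap[t_0,T_a)$ an exit time if $E>2\pi-3\delta$ on $[t_0,t]$ and $E(t)<2\pi-2\delta$. Let $A_\pm$ be the set of $a\in[a_-,a_+]$ that have an exit time $t$ with
$$
\pm\big(\|\nabla w(t)\|_2^2-(4\pi-\delta)\big)>0.
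$$
These sets are relatively open, and $a_\pm\in A_\pm$. At an exit time, and between two exit times, we have $E\le2\pi-2\delta+o(1)$ by \eqref{energy} and \eqref{t1}. At such times $\|\nabla w\|_2^2\ne4\pi-\delta$, since otherwise $E=2\pi-\delta/2+o(1)$ by \eqref{sub}. Hence $A_+$ and $A_-$ are disjoint, and their union contains every $a$ that has an exit time. By connectedness some $a$ has none. In view of \eqref{init}, it has the required property.
\end{proof}

From now on $u=v+w$ is the solution given by Lemma \ref{threshold}. Lemma \ref{trap} applies to it on all of $\mathcal I:=[t_0,T]\cap[t_0,T_a)$.

\subsection{Absence of concentration at positive times}

\begin{prop}\label{noconc}
Let $t_0\le t_*<t^*\le T$ and $b_*>0$. Assume that $u\ge b_*$ at the points of $P$ with $t\in\mathcal I$ and $t\ge t_*$. Then $\|u(t)\|_\infty\le C$ for $t\in\mathcal I$ with $t\ge t^*$. The constant depends on $t_*$, $t^*$ and $b_*$, but not on $t_0$.
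\end{prop}

The idea is that a very concentrated bubble on a positive background forces the averages of $u$ at scale $\sqrt\tau$ to grow at least like $(\log1/\tau)^{3/4}$. The $H^1$ bound allows only the power $1/2$. As in Struwe's work \cite{St} on the harmonic map flow, the bubble is followed back in time by the local energy estimate.

\begin{proof}[Proof of Proposition \ref{noconc}]
Constants may now depend on $t_*$, $t^*$ and $b_*$. In particular, $v$ and $\partial_tv$ are bounded. Suppose that
\begin{equation}\label{c1}
\int_{B_r(x_1)}|\nabla w(t_1)|^2>4\pi-\sigma,\qquad t_1\in\mathcal I,\quad t_1\ge(t_*+t^*)/2.
\end{equation}
It suffices to bound $r$ from below. Indeed, Lemma \ref{MTloc} a) and \eqref{sum} then bound $I_{\alpha'}(u(t_1))$ for some $\alpha'>1$ and all such $t_1$, and Proposition \ref{local} gives the result.

Let $R=\sqrt{t_*}/4$. We may assume $r\le R$. By \eqref{B}, the disc $B_r(x_1)$ meets $B_{2\sqrt{t_1}}$. We use the variable $\ell=\log(1/\tau)$ in the range $\ell_0\le\ell\le\log(1/r)$, where $\ell_0$ is a large constant. If this range is empty there is nothing to prove. For $\ell\ge\ell_0$, we have $t_1-\tau>t_*$ and $\{t_1-\tau\}\times B_{3R}(x_1)\subset P$.

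{\sf Step 1: a Gaussian average.} Let $\psi$ be a cut-off supported in $B_R(x_1)$ and equal to $1$ on $B_{R/2}(x_1)$. Put
$$
Y(\ell)=\int K_\tau(x-x_1)\,\psi(x)\,u(t_1-\tau,x)\,dx.
$$
Since $\psi u$ is bounded in $H^1$, Jensen's inequality and \eqref{MT} give the upper bound in
\begin{equation}\label{c2}
b_*/2\le Y(\ell)\le C\sqrt\ell.
\end{equation}
The lower bound follows from $u\ge b_*$. On the support of $\nabla\psi$, the kernel and its gradient are bounded. So the equation gives
\begin{equation}\label{c3}
Y'(\ell)\ge\tau\int K_\tau(x-x_1)\,\psi f(u)\,dx-C\tau\ge-C\tau.
\end{equation}
Let $\eps\in(0,1)$ be a small constant, fixed before $\ell_0$. Call $\ell$ \emph{good} if $\sqrt\tau\,\|\partial_tw(t_1-\tau)\|_2\le\eps$. By \eqref{t1}, the other values of $\ell$ form a set of measure at most $4\delta/\eps^2$. In Steps 2 and 3, $\ell$ is good and all functions are taken at time $t_1-\tau$.

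{\sf Step 2: a high local maximum.} Let $B=B_{\sqrt\tau/20}(x_1)$, write $kB$ for its concentric dilates, and let $M=\max_{\overline{2B}}u$. We claim that
\begin{equation}\label{c4}
M^2\ge1.01\,\ell,\qquad u\le M\quad\mbox{on }3B.
\end{equation}
Since $r\le\tau$, we have $B_r(x_1)\subset\frac12B$. Use \eqref{t2} with $\chi=0$ on $\frac12B$ and $\chi=1$ outside $B$. Together with \eqref{t1} and \eqref{c1}, it gives
$$
\int_{\R^2\setminus B}|\nabla w|^2\le\sigma+42\eta\le\frac1{50}.
$$
The extension $w^*\ge0$ of Lemma \ref{MTloc} b) thus satisfies $\|\nabla w^*\|_2\le1/5$ and $I_{100}(w^*)\le C$. For $\zeta=w-w^*\in H^1_0(B)$ we have
$$
\|\nabla\zeta\|_2^2\le8\pi,\qquad\|\zeta\|_2\lesssim\sqrt\tau,\qquad\int\nabla w\cdot\nabla\zeta\ge2\pi.
$$
In $B$ we have $\zeta\le u$ and $0\le g\le f(u)$. Testing the equation for $w$ with $\zeta$, we obtain
$$
\int_Buf(u)\ge\int\zeta g\ge2\pi-C\eps\ge1.
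$$
The part of $B$ where $u\le\sqrt\ell/2$ contributes $O(\ell\tau^{3/4})$ to the left side. On the remaining part, $w^*>\sqrt\ell/5$ or $\zeta>\sqrt\ell/5$. By the bound on $I_{100}(w^*)$ and by \eqref{Moser}, that part has measure $O(\tau^4+\tau^{1+1/50})$. Hence $Mf(M)\gtrsim\tau^{-1-1/50}$, which proves the first claim.

If $x\in3B\setminus2B$, the disc $B'=B_{\sqrt\tau/20}(x)$ lies in $4B\setminus B$. There $w=w^*$, so $f(u)$ is bounded in $L^2(B')$. The mean value formula and Jensen's inequality give
$$
u(x)\le\frac1{|B'|}\int_{B'}u+C\sqrt\tau\,\|\Delta u\|_{L^2(B')}\le\frac{\sqrt\ell}{10}+C<M.
$$
This proves \eqref{c4}.

{\sf Step 3: a differential inequality.} Let $x'\in\overline{2B}$ satisfy $u(x')=M$. We apply Lemma \ref{supinf} on $B_{2R}(x')$, where $H\le\eps/\sqrt\tau+C$. By \eqref{c4}, its hypotheses hold for large $\ell_0$, and $B_\rho(x')\subset3B$. On $3B$ we have $4\pi\tau K_\tau(x-x_1)\ge\e^{-9/1600}$. So \eqref{mass} and \eqref{c3} give
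\begin{equation}\label{c5}
Y'(\ell)\ge\frac{0.99}M-C\tau.
\end{equation}
Next, let $\theta=1/20$. Since $|x'-x_1|\le\sqrt\tau/10$,
$$
K_\tau(x-x_1)\le(1+\theta)\,\e^{|x'-x_1|^2/(4\theta\tau)}K_{(1+\theta)\tau}(x-x')\le\frac98K_{(1+\theta)\tau}(x-x').
$$
By \eqref{mean}, the circular means of $u$ around $x'$ satisfy $\overline u(s)\le\frac2M\log\frac1s+C_0sH$ for $s\le2R$. Integrating in polar coordinates, we get
$$
Y(\ell)\le\frac98\cdot\frac{\ell+C}M+C(\eps+\sqrt\tau).
$$
Recall that $Y\ge b_*/2$. For small $\eps$ and large $\ell_0$ it follows that $Y\le1.2\,\ell/M$. Then \eqref{c5} gives
$$
Y'(\ell)\ge\frac3{4\ell}Y(\ell)-C\e^{-\ell}.
$$

{\sf Step 4: conclusion.} Use this inequality for good $\ell$, and \eqref{c3} for the other values, whose measure is bounded. Dividing by $Y\ge b_*/2$ and integrating, we obtain $Y(\ell)\ge c\,\ell^{3/4}$ for $\ell_0\le\ell\le\log(1/r)$. By \eqref{c2}, $\log(1/r)\le C$.
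\end{proof}

It follows that $T_a>T$. If $b>0$, apply the proposition with $b_*=b/2$. If $u_0=0$, take $t_*$ slightly larger than $t_0$ and use $u(t)\ge\e^{(t-t_0)\Delta}(a\varphi)>0$. In the second case we still need a lower bound that is uniform in $t_0$.

\subsection{The zero datum}

\begin{lem}\label{zero}
Let $u_0=0$ and let $T$ be small. For each $t_*\in(0,T)$ there is $b_*>0$ such that $u\ge b_*$ on $[t_*,T]\times\overline{B_{5\sqrt T}}$ for all small $t_0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{zero}]
Here $u=w$, $E=J(u)$ and $\Theta=0$. Constants may depend on $t_*$. We first find $s\in[t_*/4,t_*/2]$ such that
\begin{equation}\label{z1}
I_{\alpha'}(u(s))\le C,
\end{equation}
with $\alpha'>1$ and $C$ independent of $t_0$. Let $c_0=\frac12\e^{-C_0}$, with $C_0$ as in Lemma \ref{supinf}.

{\sf Case 1: $\|\partial_tu(s)\|_2\le c_0$ for some $s$ in this interval.} The extension of $u(s)$ by zero satisfies $-\Delta u\le f(u)+|\partial_tu|$ in $\R^2$. By \eqref{B} and Lemma \ref{MTloc} b), the right side is bounded in $L^2(|x|>2\sqrt s)$. So $u(s)\le C$ for $|x|\ge3\sqrt s$. If $M=\|u(s)\|_\infty$ is large, it is therefore attained at some $x'\in B_{3\sqrt s}$. Apply \eqref{mean} on $B_{\sqrt s}(x')$, at the radius $\e^{C_0}/M$. We get
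$$
0\le\overline u(\e^{C_0}/M)\le\frac{C_0-2C_0+C_0/2}M<0,
$$
which is impossible. So $M\le C$, and \eqref{z1} holds.

{\sf Case 2: $\|\partial_tu\|_2>c_0$ on the whole interval.} Put $c_1=c_0^2t_*/24$. By \eqref{init}, $J(u)\le2\pi-c_1$ on $[t_*/3,t_*/2]$ if $t_0$ is small. By \eqref{t1}, this interval contains a time $s$ with $\|\partial_tu(s)\|_2\le C$. At that time
$$
\int uf(u)=\|\nabla u\|_2^2+\int u\,\partial_tu\le C.
$$
Hence $\int_{u>k}F(u)\le c_1/2$ for a large constant $k$.

Suppose that $\|\nabla(u-k)_+\|_2^2>4\pi-c_1$. Then $\psi=\min(u,k)$ satisfies $d^2:=\|\nabla\psi\|_2^2\le\eta+c_1\le1$. By \eqref{MT} and \eqref{B},
$$
\int F(\psi)\le d^4\int F(\psi/d)\le C'Td^2,
$$
with an absolute constant $C'$. So $J(\psi)\ge0$ for small $T$, and
$$
J(u)\ge J(\psi)+\frac12\|\nabla(u-k)_+\|_2^2-\int_{u>k}F(u)>2\pi-c_1.
$$
This is a contradiction. Thus $\|\nabla(u-k)_+\|_2^2\le4\pi-c_1$, and Lemma \ref{MTloc} a) gives \eqref{z1}.

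\smallskip
By \eqref{z1}, Proposition \ref{local} and interior estimates, there is $s'\in[s,3t_*/4]$ such that $u(s')$ is bounded in $\mathcal C^2(\overline{B_{3\sqrt T}})$. By Lemma \ref{trap}, $\int_{B_{2\sqrt T}}|\nabla u(s')|^2\ge3\pi$. Interpolation then gives $\int_{B_{3\sqrt T}}u(s')\ge c>0$. The lemma follows from $u(t)\ge\e^{(t-s')\Delta}u(s')$ and the positivity of the heat kernel.
\end{proof}

\subsection{Non uniqueness}

\begin{proof}[Proof of Theorem \ref{MainOrlicz}]
Let $u_n=v+w_n$ be the solutions of Lemma \ref{threshold} with starting times $t_n\to0$. By Proposition \ref{noconc}, and by Lemma \ref{zero} if $u_0=0$, they are uniformly bounded on $[s,T]\times\Omega$ for each $s>0$ and large $n$. A subsequence converges in $\mathcal C^{1,2}_{\rm loc}((0,T]\times\overline\Omega)$ to a function $u=v+w$. This function solves the equation with the boundary condition, and is bounded on each $[s,T]\times\Omega$. Moreover $w\ge0$, \eqref{B} holds on $(0,T]$, and
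\begin{equation}\label{f1}
\int_0^T\|\partial_tw\|_2^2\,dt\le4\delta,\qquad\int_{B_{2\sqrt t}}|\nabla w(t)|^2\ge3\pi\quad\mbox{for }0<t\le T.
\end{equation}
In particular $w\in\mathcal C([0,T];L^2)$, $w(0)=0$, and $u$ is bounded in $\cL$. By \eqref{ext} and \eqref{int}, $f(u)=f(v)+g$ belongs to $L^1((0,T)\times\Omega)$. So we may let $s\to0$ in the Duhamel formula from time $s$. Thus $u$ is a classical solution of \eqref{eq}, and 1) holds.

The proof of \eqref{G} applies to $w$, with $\tau=\kappa t$ and $D(t)=\int_0^t\|\partial_tw\|_2^2$. Now $D(t)\to0$ and $\|w(t)\|_2^2\le tD(t)$. Letting $t$, then $\kappa$, then $\eps$ tend to $0$, we obtain
\begin{equation}\label{f2}
\lim_{t\to0}\int G(t)=0.
\end{equation}
We have $F(u)=F(v)+f(v)w+G$. Here $f(v(t))$ and $f(u_0)$ are bounded in $L^p$, while $w(t)\to0$ and $v(t)\to u_0$ in $L^{p'}$. Hence $F(u(t))\to F(u_0)$ in $L^1$, which gives 3).

Let $\chi:\R^2\to[0,1]$ be Lipschitz and constant near the origin. Integrate \eqref{energy} for $w_n$ from $t_n$ to $t$. By \eqref{ext}, \eqref{init} and \eqref{t1}, for large $n$,
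$$
\frac12\int\chi|\nabla w_n(t)|^2\le2\pi\chi(0)+\int_{B_{2\sqrt t}}G_n(t)+C\sqrt t\,\|\nabla\chi\|_\infty+o(1),
$$
where $o(1)$ is uniform in $n$. Let $n\to\infty$ and then $t\to0$. By \eqref{f2},
$$
\limsup_{t\to0}\int\chi|\nabla w(t)|^2\le4\pi\chi(0).
$$
On the other hand, $\liminf_{t\to0}\|\nabla w(t)\|_2^2\ge4\pi$. Otherwise \eqref{sub} and Proposition \ref{local} c) would give $u=v$, contradicting \eqref{f1}. Taking $\chi=1$, and then $\chi$ vanishing near the origin, we obtain 2).

Finally, $I_1$ is bounded along the two distinct solutions $u$ and $v$. So uniqueness fails in the class $\sup_tI_\beta(u(t))<\infty$ for every exponent $\beta\le1$. For $\beta>1$ it holds by Proposition \ref{local} b).
\end{proof}

\end{document}
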